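\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ug}{\mathsf{U}(\g)}
\newcommand{\tens}{\otimes}
\newcommand{\cop}{\Delta}
\newcommand{\cou}{\epsilon}
\newcommand{\antip}{\mathrm{S}}
\newcommand{\act}{\triangleright}
\newcommand{\xd}{\mathrm{d}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\begin{document}
\title{\textbf{Untwisting Non-Abelian Twists:\\ Statistics and Feynman
Diagrams of Every Genus}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the duality between noncommutativity and statistics from the
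Moyal product to every Drinfeld twist whose star product is cyclic
under the integral. The dual theory has undeformed vertices and
propagators, and its exchange factor is operator valued. We deduce a
formula for the Feynman diagrams of every genus, which contains the
planar equivalence theorem as its genus zero case. For a twist on the
carrier of a unimodular $r$-matrix the formula is explicit. A deformed
diagram is the undeformed one in a flat connection, integrated over the
holonomies with a phase read off from a central extension.
\end{abstract}

\section*{Introduction}

On the Moyal space $[x^\mu,x^\nu]=i\theta^{\mu\nu}$ the effect of
noncommutativity on Feynman diagrams is completely known. Filk
\cite{Filk} showed that a planar diagram acquires a phase depending
only on its external momenta, and that a non-planar diagram acquires a
further phase from its intersecting cycles. Oeckl \cite{Oe} traced both
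facts to a duality. The noncommutative theory with ordinary statistics
is equivalent to the commutative theory with a non-trivial statistics,
whose exchange factor is attached to the crossings of lines.

Here we consider the products
\[
 f_1\star f_2=(J'f_1)(J''f_2)
\]
defined by a general Drinfeld twist $J=J'\tens J''$ of a symmetry of
the theory. The generators occurring in $J$ need not commute. Such
twists are of current interest in connection with integrable
deformations of the AdS/CFT correspondence.

For these products the planar half of the picture is established.
Meier and van Tongeren \cite{MvT} proved the planar equivalence theorem
for unimodular Poincar\'e twists. Borsato and Meier \cite{BM} extended
it to twists of linearly realised symmetries whose product is cyclic
under the integral. Non-planar diagrams have been studied for
particular products, see e.g.\ \cite{BDS,HM}, but we know of no general
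formula for a non-abelian twist. The argument of \cite{Oe} does not
carry over. It needs the ordinary flip to be an intertwiner for the
twisted symmetry, and this fails in the non-abelian case.

Our approach is to let the exchange factor take values in an algebra
$B$ attached to the twist. This restores the duality for all cyclic
twists (Theorem~\ref{thm:duality}). The same factor turns out to be the
weight of a handle, and so determines all non-planar diagrams
(Theorem~\ref{thm:genus}). We then compute it. Suppose that $J$ lives
on the Lie algebra $\g$ which carries its classical $r$-matrix, and
that $\g$ is unimodular. The inverse of $r$, with corrections in the
deformation parameter $\hbar$, defines a central extension of $\g$. If
a diagram $\Gamma$ with $n$ legs is drawn on a surface of genus $g$,
its deformed amplitude is (Theorem~\ref{thm:main})
\begin{equation}
 A_\star(\Gamma)=Z^{-g}\int\prod_{i=1}^g\xd a_i\,\xd b_i\;
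 e^{\Theta_g(a,b)/\hbar}\;W_\Gamma(a,b)\circ\cop_n(s)J_n .
 \label{eq:main}
\end{equation}
Here $W_\Gamma(a,b)$ is the \emph{undeformed} diagram in the flat
connection with holonomies $a_i,b_i$. The phase $\Theta_g$ is the
central component of $\log\prod_i a_ib_i^{-1}a_i^{-1}b_i$, computed in
the extension. The last factor acts on the external legs only and does
not depend on $\Gamma$ or $g$.

The integral in (\ref{eq:main}) is a stationary phase expansion, and
the equality holds to all orders in $\hbar$. We make no claim about
convergence in $\hbar$ or about the removal of regulators.

Several ingredients have a history. The algebra $B$ is the Galois
object of the twist, used by Drinfeld \cite{Dr83} and Movshev
\cite{Mov}. Dressing fields in order to change their statistics is
familiar from \cite{GL,Fio}. Trading crossings for handles occurs in
\cite{FL}. Formal integrals are characterised through integration by
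parts in \cite{KS}. The weight in (\ref{eq:main}) is a Lie group
counterpart of discrete torsion \cite{Vafa}.

Section~\ref{sec:found} introduces $B$ and the exchange element.
Section~\ref{sec:int} expresses this element as an integral and works
out an example. Section~\ref{sec:qft} contains the results on quantum
field theory. Its first two theorems can be read directly after
Section~\ref{sec:found}.

\section{Foundations: Twists and Coefficients}
\label{sec:found}

This section collects the algebra needed later. The facts quoted on
twists can be found in \cite{Ma}.

Let $H$ be a cocommutative Hopf algebra over $\kk$. Either $\kk=\C$, or
$\kk=\C[[\hbar]]$ and $H=\Ug[[\hbar]]$. In the second case tensor
products are completed, and identities are checked modulo each power of
$\hbar$. We write $\cop h=h_{(1)}\tens h_{(2)}$, and $\cou,\antip$ for
counit and antipode. $H$ acts on $n$-fold tensor products through the
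iterated coproduct $\cop_n$, with $\cop_0=\cou$. Its adjoint action on
$H^{\tens n}$ is denoted by $\Ad$.

A twist is an invertible element $J=J'\tens J''\in H\tens H$ (summation
understood) with
\[
 (\cop\tens\id)(J)\,(J\tens1)=(\id\tens\cop)(J)\,(1\tens J),\qquad
 (\cou\tens\id)J=(\id\tens\cou)J=1 .
\]
It determines elements $J_n\in H^{\tens n}$ with $J_0=1$, $J_1=1$,
$J_2=J$ and
\begin{equation}
 J_{n_1+\dots+n_m}=(\cop_{n_1}\tens\cdots\tens\cop_{n_m})(J_m)\,
 (J_{n_1}\tens\cdots\tens J_{n_m}).
 \label{eq:Jn}
\end{equation}
An $n$-fold star product is the ordinary product composed with $J_n$.
The element $Q=\antip(J')J''$ is invertible. With
$J^{-1}=\bar J'\tens\bar J''$ one has
\begin{equation}
 Q^{-1}=\bar J'\,\antip(\bar J''),\qquad J'Q^{-1}\antip(J'')=1 .
 \label{eq:Q}
\end{equation}
We call $J$ \emph{cyclic} if $\antip Q=Q$. This is the condition for
star products to be cyclic under the integral, cf.\ the
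$\mathcal R$-unimodularity of \cite{BM}.

The following is the form in which we use the twist equivalence of
module categories \cite{Dr90}. It is immediate from (\ref{eq:Jn}).

\begin{thm}[Drinfeld]
\label{thm:drinfeld}
Let $X$ be an $H$-module. For an intertwiner
$f:X^{\tens n}\to X^{\tens m}$ put $f_\star=J_m^{-1}fJ_n$. Then
$f\mapsto f_\star$ preserves identities, compositions and tensor
products.
\end{thm}

\begin{lem}
\label{lem:cyc}
For modules $M,N$, let $V:M\tens N\to\kk$ and $C\in M\tens N$ be
invariant. Then
\begin{equation}
 VJ=V(1\tens Q)=V(\antip Q\tens1),\qquad J^{-1}C=(Q^{-1}\tens1)C .
 \label{eq:onestar}
\end{equation}
If $J$ is cyclic, then $f\mapsto f_\star$ preserves the cyclic symmetry
of invariant forms on $X^{\tens n}$ and the symmetry of invariant
elements of $X\tens X$.
\end{lem}
\begin{proof}
Invariance gives $V(1\tens h)=V(\antip h\tens1)$ and
$(1\tens h)C=(\antip h\tens1)C$. This yields (\ref{eq:onestar}). For an
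invariant form $V$ on $X^{\tens n}$, $\phi\in X$ and
$\Phi\in X^{\tens(n-1)}$, we obtain from (\ref{eq:Jn})
\[
 V_\star(\phi\tens\Phi)=V(\antip(Q)\phi\tens J_{n-1}\Phi),\qquad
 V_\star(\Phi\tens\phi)=V(J_{n-1}\Phi\tens Q\phi).
\]
These agree if $V$ and $J$ are cyclic. Likewise
$C_\star=(Q^{-1}\tens1)C=(1\tens\antip Q^{-1})C$ is symmetric if $C$ is
symmetric and $J$ is cyclic.
\end{proof}

We turn to the coefficient algebra. For a $\kk$-module $M$ put
$B(M)=\Hom_\kk(H,M)$ and $B=B(\kk)$. The formula
\begin{equation}
 (Y_1\cdots Y_n)(h)=(Y_1\tens\cdots\tens Y_n)(\cop_n(h)J_n)
 \label{eq:prod}
\end{equation}
defines an associative product $B(M)\times B(N)\to B(M\tens N)$. In
particular $B(M)$ is an algebra if $M$ is one. We identify $m\in M$
with the \emph{constant} $h\mapsto\cou(h)m$. Constants commute with
$B$. The action $(k\act Y)(h)=Y(\antip(k)h)$ makes $B$ an $H$-module
algebra whose invariants are the constants.

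Let $T\in B(H)$ be the identity map of $H$. By (\ref{eq:Q}) and the
definition of $Q$ it is invertible, with $T^{-1}(h)=Q^{-1}\antip h$.
Write $T_i\in B(H^{\tens n})$ for its copy in the $i$-th factor, and
define
\begin{gather*}
 T_{[n]}=T_1\cdots T_n,\qquad \delta_i(Y)=T_iYT_i^{-1},\\
 \Omega=T_1T_2T_1^{-1}T_2^{-1},\qquad
 \Omega^{[g]}=\Omega_{12}\,\Omega_{34}\cdots\Omega_{2g-1,2g}.
\end{gather*}
Thus $T_{[n]}(h)=\cop_n(h)J_n$. The map $\delta:B\to B(H)$ is a version
of the Miyashita--Ulbrich structure of a Galois object \cite{DT}. We
call $\Omega\in B(H\tens H)$ the \emph{exchange element}.

\begin{lem}
\label{lem:omega}
Write $\cop_{4g}(h)J_{4g}=y_1\tens\cdots\tens y_{4g}$. Then
\[
 \Omega^{[g]}(h)=\bigotimes_{i=1}^g\Big(
 y_{4i-3}\,Q^{-1}\antip(y_{4i-1})\tens y_{4i-2}\,Q^{-1}\antip(y_{4i})
 \Big).
\]
Moreover, $\Omega^{[g]}(kh)=\Ad_k\Omega^{[g]}(h)$ for all $k\in H$.
\end{lem}
\begin{proof}
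Apply (\ref{eq:prod}) to the $4g$ factors $T_j^{\pm1}$. Replacing $h$
by $kh$ multiplies the $y_j$ from the left by the components of
$\cop_{4g}(k)$. By cocommutativity this is the adjoint action.
\end{proof}

\section{The Exchange Element as an Integral}
\label{sec:int}

Let $\g$ be a finite-dimensional complex Lie algebra with basis $e_i$
and formal group $G$. Let $J=1+\hbar j+O(\hbar^2)$ be a twist of
$H=\Ug[[\hbar]]$. Then $r=j-j_{21}=r^{ij}e_i\tens e_j$ lies in
$\Lambda^2\g$ and solves the classical Yang--Baxter equation.
\emph{In this section $r$ is non-degenerate.} This does not restrict
the $r$-matrices covered. Every antisymmetric solution is
non-degenerate on a subalgebra, its carrier, and comes from a twist on
that subalgebra \cite{Dr83}.

Now $B$ is a star product deformation of the ring $\Ug^*$ of formal
functions on $G$. We give it the topology of pointwise convergence
modulo powers of $\hbar$. Let $I\subset B$ be the ideal of all $Y$ with
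$Y(1)\in\hbar\kk$.

\begin{lem}
\label{lem:moment}
\begin{enumerate}
\item[(a)] Given $h\in H$ and $m$, all elements of $I^p$ vanish at $h$
modulo $\hbar^m$ once $p$ is large.
\item[(b)] There is a linear map $\g\to B$, $x\mapsto\hat x$, with
$\hat x(1)=0$ and
\[
 [\hat x,Y]=\hbar\,x\act Y,\qquad
 [\hat x,\hat y]=\hbar\big(\widehat{[x,y]}+\omega(x,y)\big).
\]
Here $\omega=\omega_0+O(\hbar)$ is a $\kk$-valued 2-cocycle on $\g$,
and $r^{ij}\omega_0(e_i,x)\,e_j=x$.
\item[(c)] The powers $\hat x^p$ span a dense submodule of $B$. There
is a unique $s_0\in H$ with $\cou(s_0)=1$ and $\hat x^p(s_0)=0$ for all
$x\in\g$ and $p\ge1$. It is invertible.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Work modulo $\hbar^m$, and let $d$ be the total degree of $J$ in
the enveloping algebra. By (\ref{eq:Jn}), $J_p$ is a product of $p-1$
factors $1+O(\hbar)$, each of degree at most $d$. Hence
$\cop_p(h)J_p$ has total degree at most $\deg h+md$, whatever $p$ is.
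In each of its monomials all but this many tensor factors equal $1$.
Each factor $1$ contributes a power of $\hbar$ to (\ref{eq:prod}).

(b) The power series ring $B/\hbar B$ has the non-degenerate Poisson
bracket $\{Y,Y'\}(h)=(Y\tens Y')(\cop(h)r)$. A derivation of $B$
induces a Poisson vector field on it. By the formal Poincar\'e lemma
this equals $\{f,\cdot\}$ for some $f$. Subtracting
$\hbar^{-1}[f,\cdot]$ leaves $\hbar$ times a derivation. By iteration,
every derivation has the form $\hbar^{-1}[F,\cdot]$ with $F\in B$.
Applied to $x\act$, this gives $\hat x$, which we normalise by adding
a constant.

Central elements of $B$ are now seen to be invariant, hence constant.
The element $[\hat x,\hat y]/\hbar-\widehat{[x,y]}$ is central, which
defines $\omega$. The Jacobi identity makes it a cocycle. Evaluating
$x\act\hat y=\widehat{[x,y]}+\omega(x,y)$ at $1$ gives
$\hat y(x)=-\omega(x,y)$. Evaluating $[\hat x,Y]=\hbar\,x\act Y$ at $1$
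then gives the relation between $r$ and $\omega_0$.

(c) As $\omega_0$ is non-degenerate, the $\hat e_i$ are coordinates on
$G$ modulo $\hbar$. Let $m_\mu$ be the symmetrised monomials in them.
These have the same span as the powers $\hat x^p$. By (a), the map
$h\mapsto(m_\mu(h))_\mu$ sends $H$ to the $\hbar$-adic completion of
$\bigoplus_\mu\kk$. It is bijective modulo $\hbar$, hence bijective. So
the $m_\mu$ form a topological basis of $B$. The element $s_0$ is the
preimage of $(1,0,0,\dots)$, and $s_0=1$ modulo $\hbar$.
\end{proof}

Cyclicity can now be decided from $\g$ alone.

\begin{lem}
\label{lem:unimod}
$J$ is cyclic if and only if $\g$ is unimodular, that is, $\tr\ad_x=0$
for all $x\in\g$.
\end{lem}
\begin{proof}
We have $Q-\antip Q=-\frac\hbar2r^{ij}[e_i,e_j]+O(\hbar^2)$. The
cocycle identity gives $\omega_0(r^{ij}[e_i,e_j],x)=-2\tr\ad_x$. Thus
cyclicity implies unimodularity.

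Conversely, let $\g$ be unimodular. Then left and right invariant
vector fields both preserve the Haar density. Let $\dagger$ denote
transposition of differential operators with respect to it. The
operators $(\partial_kY)(h)=Y(hk)$ satisfy
$\partial_k^\dagger=\partial_{\antip k}$. Left and right multiplication
by $Y$ in $B$ are the operators $L_Y=(\partial_{J'}Y)\partial_{J''}$
and $R_Y=(\partial_{J''}Y)\partial_{J'}$. Therefore
\[
 L_Y^\dagger1=\partial_{\antip Q}Y,\qquad R_Y^\dagger1=\partial_QY .
\]
These agree for $Y=\hat x$, because $L_{\hat x}-R_{\hat x}=\hbar\,x\act$
has zero divergence. If they agree for $Y$ and $Y'$, then, since left
and right multiplications commute,
\[
 L_{YY'}^\dagger1=L_{Y'}^\dagger L_Y^\dagger1
 =L_{Y'}^\dagger R_Y^\dagger1=R_Y^\dagger L_{Y'}^\dagger1
 =R_Y^\dagger R_{Y'}^\dagger1=R_{YY'}^\dagger1 .
\]
By Lemma~\ref{lem:moment}(c) they agree for all $Y$. Evaluation at $1$
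gives $\antip Q=Q$.
\end{proof}

Let $\tilde\g=\g[[\hbar]]\oplus\kk c$ be the central extension with
bracket $[x,y]+\omega(x,y)c$, and put $\hat c=1$. Then
$x\mapsto\hat x/\hbar$ is a homomorphism of Lie algebras on
$\tilde\g$. For $a_i=e^{u_i}$ and $b_i=e^{v_i}$ with $u_i,v_i\in\g$
define
\begin{equation}
 z_g(a,b)=\log\prod_{i=1}^g e^{u_i}e^{-v_i}e^{-u_i}e^{v_i}
 \label{eq:z}
\end{equation}
by the Campbell--Hausdorff series \emph{of $\tilde\g$}. Let
$\Theta_g(a,b)$ be its coefficient of $c$. Up to cubic terms,
$\Theta_g=-\sum_i\omega(u_i,v_i)$.

Integrals over $a,b$ are defined as follows. We use the Haar density,
equal to $1$ at the unit, and substitute $u=\sqrt\hbar\,\alpha$,
$v=\sqrt\hbar\,\beta$. Our integrands then become
$e^{-\omega_0(\alpha,\beta)}$ times a series in $\sqrt\hbar$ with
polynomial coefficients. For the $B$-valued function
$E=\exp(\hat z_1/\hbar)$ this holds after evaluation at any $h\in H$,
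by Lemma~\ref{lem:moment}(a). We integrate term by term with the
Gaussian functional. This is the linear functional on
$e^{-\omega_0}\C[\alpha,\beta]$ which vanishes on derivatives and sends
$e^{-\omega_0}$ to $1$. Odd powers of $\sqrt\hbar$ drop out by parity.
The derivative of an integrand along a vector field preserving the Haar
density has integral zero.

\begin{thm}
\label{thm:int}
Let $\g$ be unimodular and put $Z=\int\xd a\,\xd b\;e^{\Theta_1/\hbar}$.
Then
\begin{equation}
 \delta(\hat x)=\hat x+\hbar x,\qquad
 \Omega=Z^{-1}\int\xd a\,\xd b\;(a\tens b)\,
 \exp\big(\hat z_1(a,b)/\hbar\big).
 \label{eq:Omegaint}
\end{equation}
For every $g$ we have
\begin{equation}
 \Omega^{[g]}(s_0)=Z^{-g}\int\prod_{i=1}^g\xd a_i\,\xd b_i\;
 e^{\Theta_g(a,b)/\hbar}\;a_1\tens b_1\tens\cdots\tens a_g\tens b_g .
 \label{eq:handles}
\end{equation}
\end{thm}
\begin{proof}
From $x\act T=-xT$ and Lemma~\ref{lem:moment}(b) we get
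\begin{equation}
 T\hat x=(\hat x+\hbar x)T ,
 \label{eq:Tx}
\end{equation}
which is the formula for $\delta$. For $\Omega$, we show that the two
sides solve the same equations and that solutions are determined by
their normalisation.

Regard elements of $H\tens H$ as distributions in $(a,b)$ supported at
the unit, so that they can be multiplied by formal functions. Let $e_A$
run through the $e_i$ and $c$, and write $\Ad_ax=\rho_x^A(a)e_A$ in
$\tilde\g$. With $x_1=x\tens1$ and $x_2=1\tens x$, the equations for
$\Lambda\in B(H\tens H)$ are
\begin{equation}
 (\hbar x_1+\hat x)\Lambda=\rho_x^A(b^{-1})\,\Lambda\,\hat e_A,\qquad
 \Lambda(\hbar x_2+\hat x)=\hat e_A\,\rho_x^A(a)\,\Lambda
 \qquad(x\in\g).
 \label{eq:SD}
\end{equation}

\emph{The integral is a solution.} Let
$\Lambda=\int\xd a\,\xd b\,(a\tens b)E$. Consider the flows
$a\mapsto e^{tx}a$ and $b\mapsto be^{tx}$, with generators $D_x$ and
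$D'_x$. They turn $e^{z_1}$ into
\[
 e^{tx}\,e^{z_1}\,e^{-t\Ad_{b^{-1}}x}\qquad\text{and}\qquad
 e^{-t\Ad_ax}\,e^{z_1}\,e^{tx}
\]
respectively. Since $x\mapsto\hat x/\hbar$ preserves brackets, the
formula for the derivative of an exponential gives
\[
 \hbar D_xE=\hat xE-\rho^A_x(b^{-1})E\,\hat e_A,\qquad
 \hbar D'_xE=E\hat x-\rho_x^A(a)\,\hat e_AE .
\]
Both flows preserve the Haar density. Integrating $D_x$ and $D'_x$ of
$(a\tens b)E$ therefore gives (\ref{eq:SD}).

Simultaneous conjugation of $a$ and $b$ also preserves the density.
Hence $\int E$ commutes with all $\hat x$ and is a constant. It is $1$
modulo $I$, and its value at $s_0$ is $Z$. So
$(\cou\tens\cou)\Lambda=Z\in1+\hbar\kk$.

\emph{$\Omega$ is a solution.} Denote by $a$ the variable of the
$H$-factor of $\delta(Y)$. We claim that for all $Y\in B$
\begin{equation}
 \hat x\,\delta(Y)=\rho_x^A(a^{-1})\,\delta(Y)\,\hat e_A,\qquad
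 \delta(Y)\,\hat x=\hat e_A\,\rho_x^A(a)\,\delta(Y).
 \label{eq:YD}
\end{equation}
Indeed, $\delta(e^{t\hat y/\hbar})=e^{ty}\,e^{t\hat y/\hbar}$ as formal
series in $t$. For this $Y$, both equations state that conjugation by
$e^{t\hat y/\hbar}$ acts on the image of $\tilde\g$ as $\Ad_{e^{ty}}$,
which is true. Comparing coefficients of $t$ proves (\ref{eq:YD}) for
$Y=\hat y^p$. Both sides are continuous in $Y$, so the claim follows
from Lemma~\ref{lem:moment}(c). It extends to $Y$ with coefficients in
another copy of $H$.

Now $\Omega=T_1\,\delta_2(T_1^{-1})=\delta_1(T_2)\,T_2^{-1}$. By
(\ref{eq:Tx}),
\[
 (\hbar x_1+\hat x)\Omega=T_1\,\hat x\,\delta_2(T_1^{-1}),\qquad
 \Omega(\hbar x_2+\hat x)=\delta_1(T_2)\,\hat x\,T_2^{-1}.
\]
Inserting (\ref{eq:YD}) gives (\ref{eq:SD}). Also
$(\cou\tens\cou)\Omega=1$.

\emph{Uniqueness.} The difference $M=\Lambda-Z\Omega$ solves
(\ref{eq:SD}). Write $M[f]\in B$ for its pairing with a formal function
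$f(a,b)$, so that $M[1]=0$. Suppose that all $M[f]$ lie in $I^p$, as
they do for $p=0$. Solving the first equation in (\ref{eq:SD}) for the
term with $e_A=c$ gives
\[
 M[f\rho_x^c(b^{-1})]=\hbar M[D_xf]+\hat xM[f]
 -M[f\rho_x^i(b^{-1})]\,\hat e_i\in I^{p+1}.
\]
The second equation likewise gives $M[f\rho_x^c(a)]\in I^{p+1}$. To
first order, $\rho_x^c(e^u)=\omega(u,x)$. By non-degeneracy the
functions $\rho^c_{e_i}(a)$ and $\rho^c_{e_i}(b^{-1})$ are coordinates
on $G\times G$. Every function is thus a constant plus a sum of
multiples of them, and all $M[f]$ lie in $I^{p+1}$. Induction and
Lemma~\ref{lem:moment}(a) give $M=0$. This proves (\ref{eq:Omegaint}).

Finally, multiply $g$ copies of (\ref{eq:Omegaint}). The
Campbell--Hausdorff formula combines the exponentials into
$\exp(\hat z_g/\hbar)$, whose value at $s_0$ is $e^{\Theta_g/\hbar}$.
This is (\ref{eq:handles}).
\end{proof}

The exchange element is numerical only in the abelian case.

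\begin{prop}
\label{prop:const}
$\Omega$ is a constant if and only if $\g$ is abelian.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:omega}, $\Omega$ is constant exactly when $\Omega(1)$
is $\Ad$-invariant. This holds for abelian $\g$. Conversely, from
$\Omega-1=[T_1,T_2]T_1^{-1}T_2^{-1}$ we find
$\Omega(1)=1+\hbar r+O(\hbar^2)$. So invariance of $\Omega(1)$ implies
that of $r$ and of $\omega_0$, which reads
$\omega_0([x,y],w)+\omega_0([w,x],y)=0$. The cocycle identity then
leaves $\omega_0([y,w],x)=0$ for all $x,y,w$. Hence $\g$ is abelian.
\end{proof}

\subsection{A Non-Abelian Twist of $\R^d$}
\label{sec:example}

For $d\ge3$, let $\g$ be spanned by $P_1=\partial_1$,
$P_\pm=\partial_2\pm i\partial_3$ and the rotation $N$ with
$[N,P_\pm]=\pm P_\pm$. This algebra is unimodular. Take the twist which
\cite{Dr83} associates with the cocycle whose non-zero components are
$\omega(P_1,N)=\lambda$ and $\omega(P_+,P_-)=\kappa$. Its $r$-matrix is
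of the non-abelian type in \cite[(2.24)]{MvT}. Write
\[
 a=e^{\xi}\,e^{\vartheta N+tP_1},\qquad
 b^{-1}=e^{\zeta}\,e^{\vartheta'N+t'P_1},
\]
where $\xi=\xi^+P_++\xi^-P_-$ and similarly for $\zeta$. The Haar
density is constant in these coordinates. Moving the rotations through
the commutator (\ref{eq:z}) leaves
$e^{\lambda(t\vartheta'-\vartheta t')c}\,e^{w_1}e^{w_2}e^{w_3}e^{w_4}$,
with
\[
 (w_1,w_2,w_3,w_4)
 =(\xi,\;e^{\vartheta\ad N}\zeta,\;-e^{\vartheta'\ad N}\xi,\;-\zeta).
\]
The last four factors contribute $\frac12\sum_{i<j}\omega(w_i,w_j)$ to
$\Theta_1$. With $p=e^\vartheta$ and $q=e^{\vartheta'}$ we obtain
\[
 \Theta_1=\lambda(t\vartheta'-\vartheta t')+\frac\kappa2
 \begin{pmatrix}\xi^+&\zeta^+\end{pmatrix}
 \begin{pmatrix}
 q-\frac1q & \frac{1+q}{p}+q-1\\[1mm]
 1-\frac1q-p-\frac pq & \frac1p-p
 \end{pmatrix}
 \begin{pmatrix}\xi^-\\ \zeta^-\end{pmatrix}.
\]
The matrix has determinant $4$ for all $p$ and $q$. The weight of a
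handle is thus exactly Gaussian in the translations, with a
normalisation independent of the angles.

\section{Quantum Field Theory with a General Twist}
\label{sec:qft}

We return to an arbitrary cocommutative $H$ and assume from now on that
$J$ is cyclic.

\subsection{Feynman Rules}

A theory is given by an $H$-module $X$ of fields, a symmetric kinetic
form $K$ with inverse $C\in X\tens X$, and cyclically symmetric
vertices $V:X^{\tens n}\to\kk$. All of these are $H$-invariant. Spinor
and colour indices are part of $X$, so that single-trace vertices are
included. A gauge fixing must respect $H$. Anticommuting fields add the
usual signs, which are the same in all the theories compared below.

The noncommutative theory replaces products by star products and keeps
\emph{ordinary} statistics. Its data are $K_\star$, $C_\star$ and
$V_\star$ in the notation of Theorem~\ref{thm:drinfeld}. By
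Lemma~\ref{lem:cyc} they have the same symmetries under permutation as
required of $K$, $C$ and $V$. A Feynman diagram is therefore a graph
$\Gamma$ with a cyclic order at each vertex. We denote its amputated
value by $A_\star(\Gamma):X^{\tens n}\to\kk$, and the undeformed value
by $A(\Gamma)$.

Our identities between diagrams use just two rules. An element of $H$
can be moved through a propagator at the cost of an antipode, and its
coproduct acting on all legs of a vertex gives its counit. If $X$ is
infinite-dimensional, the identities are to be read in the space of
diagrams whose lines carry elements of $H$, modulo these rules. Cutting
a line by inserting $K$ and $C$ is then only bookkeeping. The
identities pass to the values whenever these exist and obey the two
rules.

For example, take the Euclidean group, local polynomial vertices, and a
regularised invariant propagator of Schwartz class. Let the external
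fields be Schwartz functions, and let each component of $\Gamma$ have a
vertex and an external leg. Then all integrals converge absolutely at
each order in $\hbar$, and the second rule is integration by parts.

\subsection{The Duality}

We define the \emph{commutative theory with statistics $\Omega$}. Its
$n$-point functions lie in $B(X^{\tens n})$. Let $\tau_j$ be the flip
of the factors $j$ and $j+1$. In this theory they are exchanged by
\begin{equation}
 \psi_j=(\delta_1\circ\cdots\circ\delta_{j-1})(\Omega_{j,j+1})\;\tau_j .
 \label{eq:psi}
\end{equation}
The $\delta_i$ record that the coefficients of $\Omega$ have to be
moved past the preceding fields. The free $2m$-point function is a sum
over pairings. Each term is obtained from $C^{\tens m}$ by carrying the
legs to their positions with the $\psi_j$. Interactions are inserted by
applying the vertices $V$ to additional legs, as in braided quantum
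field theory \cite{OeB}.

Only the undeformed $C$ and $V$ enter here. In the setting of
Theorem~\ref{thm:int}, the statistics is given by (\ref{eq:Omegaint})
in terms of $\tilde\g$ alone.

\begin{thm}
\label{thm:duality}
Let $J$ be a cyclic twist.
\begin{enumerate}
\item[(a)] The $\psi_j$ define a representation of the symmetric group,
and the Wick rule above is independent of choices.
\item[(b)] The $n$-point functions $G_n$ of the commutative theory with
statistics $\Omega$ and $G^{NC}_n$ of the noncommutative theory with
ordinary statistics determine each other, diagram by diagram, through
\begin{equation}
 G_n=T_{[n]}\,G_n^{NC},\qquad G_n^{NC}=J_n^{-1}\,G_n(1).
 \label{eq:duality}
\end{equation}
\item[(c)] For $\phi\in X$ put $\varphi=T\phi\in B(X)$. The products
$\varphi^n\in B(X^{\tens n})$ are invariant under the $\psi_j$. The
undeformed action $\mathcal S(\varphi)$ is the constant
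$\mathcal S_\star(\phi)$, where $\mathcal S_\star$ is the deformed
action. Hence, without expansion in the couplings,
\[
 \int\mathcal D\phi\;\varphi^n\,e^{-\mathcal S(\varphi)}
 =T_{[n]}\int\mathcal D\phi\;\phi^{\tens n}\,e^{-\mathcal S_\star(\phi)}
\]
for any linear definition of the integral for which the right hand side
exists.
\end{enumerate}
\end{thm}
\begin{proof}
We have $T_jT_{j+1}\tau_jT_{j+1}^{-1}T_j^{-1}=\Omega_{j,j+1}\tau_j$,
and $\tau_j$ commutes with the other $T_i$. Hence
\[
 \psi_j=T_{[n]}\,\tau_j\,T_{[n]}^{-1},
\]
and the $\psi_j$ represent the symmetric group. Next, invariance gives
\[
 (T_{[2]}C_\star)(h)=\cop(h)C=\cou(h)C,\qquad
 (VT_{[l]})(h)=V\cop_l(h)J_l=\cou(h)V_\star .
\]
Thus $T_{[2]}C_\star=C$ and $VT_{[l]}=V_\star$ are constants. It follows
that $C^{\tens m}=T_{[2m]}C_\star^{\tens m}$. The Wick term obtained by
a permutation $\sigma$ is therefore
$T_{[2m]}\,\sigma\,C_\star^{\tens m}$. It depends only on the pairing,
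because $C_\star$ is symmetric. This proves (a), and (b) for the free
theory.

The identity $(\id\tens V)T_{[n+l]}=T_{[n]}(\id\tens V_\star)$ extends
(b) to any number of vertices. Vacuum diagrams are the same constants
on both sides, so the normalisations agree. Evaluation at $1$ gives the
second formula in (\ref{eq:duality}).

For (c), note that $\varphi^n=T_{[n]}\phi^{\tens n}$, and apply
$VT_{[l]}=V_\star$ to the kinetic term and to each vertex.
\end{proof}

For $J=\exp(\frac i2\theta^{\mu\nu}\partial_\mu\tens\partial_\nu)$, the
exchange element is the constant
$\exp(i\theta^{\mu\nu}\partial_\mu\tens\partial_\nu)$. The $\delta_i$
then drop out of (\ref{eq:psi}), and (\ref{eq:duality}) is the duality
of \cite{Oe}. By Proposition~\ref{prop:const}, this simplification is
confined to abelian carriers.

\subsection{Diagrams of Every Genus}

Let $\Sigma_g$ be the oriented surface of genus $g$ with one boundary
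circle. We present it as a disc with $2g$ bands. Along the edge of the
disc the ends of the bands appear in the order
\[
 1,\;2,\;1',\;2',\;3,\;4,\;3',\;4',\;\dots,\;2g-1,\;2g,\;(2g-1)',\;(2g)' .
\]
A \emph{drawing} of $\Gamma$ is an embedding in $\Sigma_g$ that respects
the cyclic orders, with the external legs ending on the boundary in the
order $1,\dots,n$.

Every diagram has a drawing: draw it in a disc and resolve each
crossing by a handle. If $\Gamma$ is connected, has genus $g_0$, and
has legs on $f\ge1$ faces, then $g=g_0+f-1$ suffices for a suitable
numbering of the legs. To see this, join the $f$ boundary circles by
pairs of pants.

After an isotopy all vertices lie in the disc, band $j$ is traversed by
$\ell_j\ge0$ parallel lines, and the external legs end on the disc
after the last band. The part of $\Gamma$ in the disc has no crossings.
It defines an invariant form $D$, whose arguments come in $4g$ bundles
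followed by the external legs. Band $j$ supplies the invariant element
$C^{(j)}\in X^{\tens\ell_j}\tens X^{\tens\ell_j}$ made of $\ell_j$
nested propagators. Let $\pi$ be the ordinary permutation that carries
its two halves to the positions $j$ and $j'$. For
$\Phi\in X^{\tens n}$ set
\[
 W_\Gamma(h_1\tens\cdots\tens h_{2g})(\Phi)
 =D\Big(\pi\Big[\bigotimes_{j=1}^{2g}(h_j\tens1)C^{(j)}\Big]
 \tens\Phi\Big).
\]
Then $W_\Gamma(1)=A(\Gamma)$. For group elements, each line in band $j$
is multiplied by $h_j$. This is the undeformed diagram in the flat
connection with holonomies $h_j$, and we write $W_\Gamma(a,b)$ for it
when $h_{2i-1}=a_i$ and $h_{2i}=b_i$.

Invariance of $D$ and of the $C^{(j)}$ gives
$W_\Gamma(\Ad_{k_{(1)}}\mu)\circ\cop_n(k_{(2)})=\cou(k)W_\Gamma(\mu)$
for $\mu\in H^{\tens2g}$. Equivalently,
\begin{equation}
 W_\Gamma(\Ad_k\mu)=W_\Gamma(\mu)\circ\cop_n(\antip k).
 \label{eq:gauge}
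\end{equation}

\begin{thm}
\label{thm:genus}
For every cyclic twist and every drawing of $\Gamma$ in $\Sigma_g$,
\[
 A_\star(\Gamma)=W_\Gamma\big(\Omega^{[g]}(Q)\big)\circ J_n .
\]
\end{thm}
\begin{proof}
A diagram without crossings is built from $V$, $K$ and $C$ by
composition and tensor product. Substituting $V_\star$, $K_\star$ and
$C_\star$ gives its value in the noncommutative theory, since these have
the required symmetries by Lemma~\ref{lem:cyc}. By
Theorem~\ref{thm:drinfeld}, the disc thus contributes $DJ_L$, where
$L=n+2\sum_j\ell_j$. By the same theorem, (\ref{eq:Jn}) and
(\ref{eq:onestar}), band $j$ contributes
\[
 J_{2\ell_j}^{-1}C^{(j)}
 =(J_{\ell_j}^{-1}\tens J_{\ell_j}^{-1})\,(Q^{-1}\tens1)\,C^{(j)} .
\]
As the statistics is ordinary, the bands are attached by the same
permutation $\pi$ as before.

Use (\ref{eq:Jn}) to write $J_L$ as $J_{4g+1}$, acting on whole
bundles, times the factors $J_{\ell_j}$ and $J_n$ inside the bundles.
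The $J_{\ell_j}$ cancel against those of the bands. Next write
$J_{4g+1}=(\cop_{4g}\tens\id)(J)\,(J_{4g}\tens1)$. In front of the
invariant form $D$, equation (\ref{eq:onestar}) replaces the first
factor by $\cop_{4g}(\antip Q)\tens1=\cop_{4g}(Q)\tens1$. We arrive at
\[
 A_\star(\Gamma)(\Phi)=D\Big(\cop_{4g}(Q)J_{4g}\;
 \pi\Big[\bigotimes_j(Q^{-1}\tens1)C^{(j)}\Big]\tens J_n\Phi\Big).
\]
Put $\cop_{4g}(Q)J_{4g}=y_1\tens\cdots\tens y_{4g}$. The ends of a band
occupy two positions $m$ and $m+2$, and
\[
 (y_mQ^{-1}\tens y_{m+2})\,C^{(j)}
 =\big(y_mQ^{-1}\antip(y_{m+2})\tens1\big)\,C^{(j)} .
\]
By Lemma~\ref{lem:omega}, the elements now acting on the bands are the
components of $\Omega^{[g]}(Q)$.
\end{proof}

Combining this with Section~\ref{sec:int} gives the closed formula.

\begin{thm}
\label{thm:main}
Let $\g$ be unimodular, and let $J$ be any twist of $\Ug[[\hbar]]$ with
non-degenerate $r$-matrix. Put $s=\antip(s_0)^{-1}Q$. Then
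(\ref{eq:main}) holds for every $\g$-invariant theory, every diagram
$\Gamma$ and every drawing of $\Gamma$ in $\Sigma_g$.
\end{thm}
\begin{proof}
$J$ is cyclic by Lemma~\ref{lem:unimod}, so Theorem~\ref{thm:genus}
applies. With $k=Qs_0^{-1}$, Lemma~\ref{lem:omega} gives
$\Omega^{[g]}(Q)=\Ad_k\Omega^{[g]}(s_0)$. By (\ref{eq:gauge}) and
$\antip k=s$,
\[
 A_\star(\Gamma)=W_\Gamma\big(\Omega^{[g]}(s_0)\big)\circ\cop_n(s)J_n .
\]
Now insert (\ref{eq:handles}).
\end{proof}

\subsection{Perturbative Consequences}

For $g=0$, Theorem~\ref{thm:genus} reads
$A_\star(\Gamma)=A(\Gamma)\circ J_n$. This is the planar equivalence
theorem of \cite{Filk,MvT,BM}. For the Moyal twist and general $g$, the
function $W_\Gamma$ depends on the holonomies through plane waves. If
$p^i$ and $q^i$ are the total momenta in the two bands of the $i$-th
handle, the integrand acquires the factor
$\exp(-i\sum_i\theta^{\mu\nu}p^i_\mu q^i_\nu)$. This is Filk's
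intersection phase, written in a symplectic basis of cycles.

In general, the left hand side of (\ref{eq:main}) does not refer to a
drawing. The right hand side is therefore unchanged by the mapping
class group of $\Sigma_g$ and by the addition of unused handles.
Moreover, apart from the factor on the external legs, it involves the
twist only through the cocycle $\omega$. Once $\omega$ is given, the
interior of every diagram is determined by the Campbell--Hausdorff
series.

As an illustration, take the non-planar tadpole of $\phi^4$-theory on
$\R^d$, with a twist of the Euclidean algebra. It has a drawing with
$g=1$, in which the loop runs through the first band and one external
line through the second. With $\Phi'=\cop(s)J\Phi$ and the coupling
omitted, Theorem~\ref{thm:main} gives
\[
 A_\star(\Gamma)(\Phi)=Z^{-1}\int\xd a\,\xd b\;e^{\Theta_1(a,b)/\hbar}
 \int\xd^dx\;C(a^{-1}x,x)\,\Phi'(b^{-1}x,x).
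\]
The two ends of the propagator are separated along the orbits of $G$.
In the Moyal case the integral over $b$ sets this separation to
$\pm\theta p$, which is the familiar origin of UV/IR mixing \cite{MVS}.
For the non-abelian twist of Section~\ref{sec:example}, it is governed
by the phase $\Theta_1$ computed there.

\end{document}
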